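\documentclass[12pt]{amsart}

\usepackage{amssymb}
\usepackage{upref}
\usepackage[all]{xy}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}

\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\numberwithin{equation}{section}

\newcommand{\secref}[1]{Section~\textup{\ref{#1}}}
\newcommand{\thmref}[1]{Theorem~\textup{\ref{#1}}}
\newcommand{\corref}[1]{Corollary~\textup{\ref{#1}}}
\newcommand{\lemref}[1]{Lemma~\textup{\ref{#1}}}
\newcommand{\propref}[1]{Proposition~\textup{\ref{#1}}}

\newcommand{\C}{\mathbb C}
\newcommand{\HH}{\mathcal H}
\newcommand{\KK}{\mathcal K}
\newcommand{\id}{\textup{id}}
\newcommand{\ann}{^\perp}
\newcommand{\pann}{{}^\perp}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\renewcommand{\epsilon}{\varepsilon}
\DeclareMathOperator{\clspn}{\overline{span}}

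\begin{document}

\title[Exotic group $C^*$-algebras and tensor products]
{Exotic group $C^*$-algebras via tensor products of representations}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a short proof of a theorem of Kaliszewski, Landstad, and Quigg:
a quotient $C^*_E(G)$ of the full group $C^*$-algebra inherits a coaction
(respectively, a comultiplication) exactly when its dual space $E$ is an
ideal (respectively, a subalgebra) of $B(G)$, and the associated
$E$-crossed products carry dual coactions.
We obtain everything by computing kernels of tensor products of
representations. One computation handles ideals and subalgebras together,
and the dual coaction comes from interchanging two tensor factors.
\end{abstract}

\maketitle

\section{Introduction}\label{intro}

A quotient of the full $C^*$-algebra of a locally compact group $G$ is
determined by its dual space, which is a subspace $E$ of the
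Fourier-Stieltjes algebra $B(G)$.
Prompted by the completions of discrete groups in \cite{BG},
Kaliszewski, Landstad, and Quigg \cite{KLQ} worked out how properties of
$E$ are reflected in the quotient $C^*_E(G)$. Their main results are these:
\begin{itemize}
\item The subspaces that occur are the weak*-closed $G$-invariant ones,
and $C^*_E(G)$ lies above $C^*_r(G)$ exactly when $E\supset B_r(G)$.
\item The comultiplication of $C^*(G)$ passes to a coaction of $G$ on
$C^*_E(G)$ exactly when $E$ is an ideal, and to a comultiplication exactly
when $E$ is a subalgebra.
\item A nonzero ideal $E$ contains $B_r(G)$, and assigns to each action
$(B,\alpha)$ a crossed product $B\rtimes_{\alpha,E}G$ that lies between
the full and reduced ones and carries a dual coaction.
\end{itemize}
We reprove all of this, for arbitrary $G$.
(The precise statements are in Sections~\ref{quotients} and~\ref{dual}.
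They include Corollary~3.13, Proposition~3.16, Theorem~6.2, and
Proposition~6.16 of \cite{KLQ}.)

The original proof is elementary, but it has several layers.
It uses slice maps to build $B(G)$-modules, and from these derives a
criterion for a coaction to pass to a quotient \cite[Lemma~3.11]{KLQ}.
That criterion depends on an automatic injectivity result
\cite[Lemma~2.2]{KLQ}, and comultiplications need a parallel criterion
\cite[Lemma~3.15]{KLQ}.
The dual coaction requires a further description of the $E$-crossed
product by slices \cite[Lemma~6.3]{KLQ}, and the containment
$E\supset B_r(G)$ rests on Eymard's density theorem for ideals of the
Fourier algebra \cite[Lemma~3.14]{KLQ}.
The later proofs of the existence of the dual coaction that we know of
either slice in the same way \cite[Lemma~3.5]{KLQ2} or, for a wider class
of crossed products, go through Morita equivalence
\cite[Section~5]{BEW}.

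We need none of these tools.
Write $\star$ for the inner tensor product of representations, and let
$q_E$ and $Q$ be the quotient maps onto $C^*_E(G)$ and
$B\rtimes_{\alpha,E}G$. We prove that
\[
\ker(q_E\star q_F)=\pann(EF)
\qquad\text{and}\qquad
\ker(Q\star\id)=\ker Q.
\]
The first formula holds because matrix coefficients multiply under tensor
products. The second takes one line and does not involve $B(G)$.
Since both are equalities, they give the existence and the injectivity of
the coactions at the same time.
The comparison with reduced crossed products, including
$E\supset B_r(G)$, then follows from a single use of Fell's absorption
principle.

The results are not new, and the method has precedents.
Brown and Guentner \cite{BG} construct comultiplications, for discrete
groups, by tensoring representations.
The closest work is \cite[Proposition~2.2]{BE} and
\cite[Section~2.3]{BEW}, where it is shown that the $E$-crossed product
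depends only on the ideal generated by $E$.
The former contains the case $E=B(G)$ of our first formula, and the latter
uses \lemref{rules}(1) below.
Both exploit the injectivity of the dual coaction to cancel a tensor
factor, and we borrow this device.
Our interchange of factors is the counterpart of the commutativity of
$B(G)$, which appears in the proof of \cite[Theorem~6.2]{KLQ}.
What we add is that these devices suffice to prove the results that
\cite{BE} and \cite[Section~2.3]{BEW} quote from \cite{KLQ}.

\secref{prelim} fixes notation and records two formal lemmas.
We treat the quotients of $C^*(G)$ in \secref{quotients}, and the crossed
products in \secref{dual}.

\section{Preliminaries}\label{prelim}

Tensor products of $C^*$-algebras are minimal, and ideals of
$C^*$-algebras are closed.
By a \emph{homomorphism} we mean a nondegenerate $*$-homomorphism
$\phi:A\to M(C)$, and we also write $\phi$ for its extension to $M(A)$;
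kernels are always taken in $A$.
A representation on a Hilbert space $\HH$ is the case $C=\KK(\HH)$.
We use the standard fact that the tensor product of two injective
homomorphisms is injective (see \cite[Chapter~3]{BO}), and hence is
injective on multipliers.

We identify unitary representations of $G$ with representations of
$C^*(G)$, and $B(G)$ with $C^*(G)^*$ \cite{Eym}: the coefficient function
$f(x)=\ip{U_x\xi}{\eta}$ is the functional
$\ip af=\ip{U(a)\xi}{\eta}$.
The left regular representation is $\lambda$, and
$B_r(G)=(\ker\lambda)\ann$.
By the bipolar theorem, $I\mapsto I\ann$ and $E\mapsto\pann E$ are inverse
bijections between the closed subspaces of $C^*(G)$ and the weak*-closed
subspaces of $B(G)$. In particular, for such an $E$ and any subset
$S\subset B(G)$,
\begin{equation}\label{bipolar}
\pann E\subset\pann S\quad\Longleftrightarrow\quad S\subset E.
\end{equation}

A \emph{coaction} of $(H,\Delta)$ on a $C^*$-algebra $A$, where
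$\Delta:H\to M(H\otimes H)$, is a homomorphism
$\epsilon:A\to M(A\otimes H)$ such that
\begin{gather}
(\epsilon\otimes\id)\circ\epsilon=(\id\otimes\Delta)\circ\epsilon,
\label{identity}\\
\clspn\{\epsilon(A)(1\otimes H)\}=A\otimes H.
\label{density}
\end{gather}
We call $\Delta$ a \emph{comultiplication} if $\epsilon=\Delta$ satisfies
these two conditions and also
$\clspn\{(H\otimes1)\Delta(H)\}=H\otimes H$.
As in \cite{KLQ}, a comultiplication need not be injective.
The canonical comultiplication on $C^*(G)$ is given by
$\delta_G(x)=x\otimes x$ for $x\in G$, and a \emph{coaction of $G$} is an
\emph{injective} coaction of $(C^*(G),\delta_G)$.

From now on $\alpha$ is an action of $G$ on a $C^*$-algebra $B$, and
$A=B\rtimes_\alpha G$ is the full crossed product.
We regard $B$ and $G$ as subsets of $M(A)$, so that a homomorphism of $A$
is determined by its values on them.
The formulas $\hat\alpha(b)=b\otimes1$ and $\hat\alpha(x)=x\otimes x$
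define the dual coaction of $G$ on $A$ \cite[Appendix~A]{EKQR}.
When $B=\C$ we have $A=C^*(G)$ and $\hat\alpha=\delta_G$.

For homomorphisms $\phi$ of $A$ and $\psi$ of $C^*(G)$, put
\[
\phi\star\psi=(\phi\otimes\psi)\circ\hat\alpha.
\]
This is the homomorphism of $A$ given by $b\mapsto\phi(b)\otimes1$ and
$x\mapsto\phi(x)\otimes\psi(x)$.
For $B=\C$ it is the usual tensor product of representations of $G$.

\begin{lem}\label{rules}
Let $\phi$ be a homomorphism of $A$, and let $\psi$ and $\chi$ be
homomorphisms of $C^*(G)$. Then:
\begin{enumerate}
\item $\ker(\phi\star\psi)$ depends only on $\ker\phi$ and $\ker\psi$;
\item $\ker\bigl((\phi\star\psi)\star\chi\bigr)
=\ker\bigl((\phi\star\chi)\star\psi\bigr)$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Write $\phi=j\circ Q$ and $\psi=k\circ q$, where $Q$ and $q$ are the
quotient maps by the two kernels and $j,k$ are injective.
Then $\phi\star\psi=(j\otimes k)\circ(Q\star q)$ has the same kernel as
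$Q\star q$.

(2) The flip of the last two tensor factors carries one homomorphism to
the other, as we see by evaluating on $B$ and $G$.
\end{proof}

The next lemma says that once a map descends to a quotient, its axioms
descend with it.

\begin{lem}\label{descent}
Let $Q:A\to A'$ and $q:C^*(G)\to H$ be quotient maps such that
\[
\ker q\subset\ker(q\star q)
\quad\text{and}\quad
\ker Q\subset\ker(Q\star q).
\]
Define $\Delta$ and $\epsilon$ by $\Delta\circ q=q\star q$ and
$\epsilon\circ Q=Q\star q$.
Then $\Delta$ is a comultiplication on $H$, and $\epsilon$ is a coaction of
$(H,\Delta)$ on $A'$.
In particular, if $\ker(Q\star\id)=\ker Q$, then $Q\star\id$ induces a
coaction of $G$ on $A'$.
\end{lem}

\begin{proof}
Both maps are nondegenerate, because $q\star q$ and $Q\star q$ are.
Applying $Q\otimes q\otimes q$ to \eqref{identity} for $\hat\alpha$ gives
\[
(\epsilon\otimes\id)\circ\epsilon\circ Q
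=(\id\otimes\Delta)\circ\epsilon\circ Q,
\]
and hence \eqref{identity} for $\epsilon$.
Applying the surjection $Q\otimes q$ to \eqref{density} for $\hat\alpha$
gives \eqref{density} for $\epsilon$.
The case $B=\C$, $Q=q$ gives both conditions for $\Delta$.
Since $\Delta$ is invariant under the flip, its other density condition
follows from \eqref{density} by flipping and taking adjoints.
For the last assertion take $q=\id$; equality of the kernels makes
$\epsilon$ injective.
\end{proof}

\section{Quotients of $C^*(G)$}\label{quotients}

A subspace of $B(G)$ is \emph{$G$-invariant} if it is stable under left
and right translation.
We begin with the correspondence, which is well known
(see \cite[Lemmas~3.1 and~3.9]{KLQ}).

\begin{prop}\label{correspondence}
The map $E\mapsto\pann E$ is a bijection from the weak*-closed
$G$-invariant subspaces of $B(G)$ onto the two-sided ideals of $C^*(G)$.
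Moreover, $\lambda$ factors through $C^*(G)/\pann E$ if and only if
$E\supset B_r(G)$.
\end{prop}

\begin{proof}
Let $E$ be any weak*-closed subspace.
For $a\in C^*(G)$ and $f\in B(G)$, the functional $c\mapsto\ip{ca}{f}$ and
the function $x\mapsto\ip{a}{f(x\,\cdot\,)}$ are the same element of
$B(G)$: if $f(x)=\ip{U_x\xi}{\eta}$, both are the coefficient of $U$ at
the vectors $U(a)\xi$ and $\eta$.
So one vanishes if and only if the other does.
Letting $a$ range over $\pann E$ and $f$ over $E$, we see that $\pann E$ is
a left ideal if and only if $E$ is stable under left translation.
The right-hand version is symmetric.
The last statement is \eqref{bipolar} with $S=B_r(G)$.
\end{proof}

\begin{defn}
For the rest of the paper, $E$ and $F$ denote weak*-closed $G$-invariant
subspaces of $B(G)$.
We put $C^*_E(G)=C^*(G)/\pann E$, write $q_E$ for the quotient map, and let
$EF=\{fg:f\in E,\ g\in F\}$.
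\end{defn}

Thus $C^*_E(G)^*=E$ and $q_{B(G)}=\id$.

\begin{lem}\label{product}
$\ker(q_E\star q_F)=\pann(EF)$.
\end{lem}

\begin{proof}
Let $U$ be $q_E$ followed by the universal representation of $C^*_E(G)$.
Then $\ker U=\ker q_E$, and the coefficients of $U$ span $E$, since the
states of a $C^*$-algebra span its dual.
Choose $V$ for $F$ in the same way.
By \lemref{rules}(1), $\ker(q_E\star q_F)=\ker(U\star V)$.
If $f(x)=\ip{U_x\xi}{\eta}$ and $g(x)=\ip{V_x\zeta}{\kappa}$, then $fg$ is
the coefficient of $U\star V$ at $\xi\otimes\zeta$ and
$\eta\otimes\kappa$, so
\[
\bigl\langle(U\star V)(a)(\xi\otimes\zeta),\eta\otimes\kappa\bigr\rangle
=\ip a{fg}\quad\text{for $a\in C^*(G)$.}
\]
Elementary tensors have dense span, so $(U\star V)(a)=0$ if and only if
$a$ annihilates $EF$.
\end{proof}

\begin{thm}\label{main}
\leavevmode
\begin{enumerate}
\item $C^*_E(G)$ has a comultiplication $\Delta$ with
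$\Delta\circ q_E=(q_E\otimes q_E)\circ\delta_G$ if and only if $E$ is a
subalgebra of $B(G)$.
\item $C^*_E(G)$ has a coaction $\delta_G^E$ of $G$ with
$\delta_G^E\circ q_E=(q_E\otimes\id)\circ\delta_G$ if and only if $E$ is an
ideal of $B(G)$.
\end{enumerate}
\end{thm}

\begin{proof}
By \lemref{product} and \eqref{bipolar},
\[
\text{$q_E\star q_F$ factors through $q_E$}
\quad\Longleftrightarrow\quad
\pann E\subset\pann(EF)
\quad\Longleftrightarrow\quad
EF\subset E.
\]
For (1), take $F=E$ and apply \lemref{descent}.
For (2), take $F=B(G)$.
If $E$ is an ideal, then $EF=E$ because $1\in B(G)$.
Thus $\ker(q_E\star\id)=\ker q_E$, and \lemref{descent} applies again.
\end{proof}

\section{Dual coactions}\label{dual}

We return to an arbitrary action $(B,\alpha)$.
The following is \cite[Definition~6.1]{KLQ}, except that $E$ need not be
an ideal.

\begin{defn}
Put $J_{\alpha,E}=\ker(\id\star q_E)$.
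The \emph{$E$-crossed product} is
\[
B\rtimes_{\alpha,E}G=(B\rtimes_\alpha G)/J_{\alpha,E},
\]
and $Q$ denotes the quotient map onto it.
\end{defn}

\begin{thm}\label{dual coaction}
There is a coaction $\hat\alpha_E$ of $G$ on $B\rtimes_{\alpha,E}G$ for
which the diagram
\[
\xymatrix{
B\rtimes_\alpha G \ar[r]^-{\hat\alpha} \ar[d]_Q
&M((B\rtimes_\alpha G)\otimes C^*(G)) \ar[d]^{Q\otimes\id}
\\
B\rtimes_{\alpha,E}G \ar[r]_-{\hat\alpha_E}
&M((B\rtimes_{\alpha,E}G)\otimes C^*(G))
}
\]
commutes.
If $E$ is a subalgebra of $B(G)$, there is also a coaction $\Delta_\alpha$
of $(C^*_E(G),\Delta)$ on $B\rtimes_{\alpha,E}G$ with
$\Delta_\alpha\circ Q=(Q\otimes q_E)\circ\hat\alpha$.
\end{thm}

\begin{proof}
The maps $Q$ and $\id\star q_E$ have the same kernel, and so do the
injective maps $\id\star\id=\hat\alpha$ and $\id$.
Hence \lemref{rules} gives
\begin{equation}\label{swap}
\ker(Q\star\id)
=\ker\bigl((\id\star q_E)\star\id\bigr)
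=\ker\bigl((\id\star\id)\star q_E\bigr)
=\ker(\id\star q_E),
\end{equation}
which is $\ker Q$.
Consequently $\ker Q\subset\ker(Q\star q_E)$ as well, since
$Q\star q_E=(\id\otimes q_E)\circ(Q\star\id)$.
Both assertions now follow from \lemref{descent}, with \thmref{main}(1)
supplying $\Delta$.
\end{proof}

It remains to compare $B\rtimes_{\alpha,E}G$ with the reduced crossed
product. Let $\Lambda:B\rtimes_\alpha G\to B\rtimes_{\alpha,r}G$ be the
canonical surjection.
Recall that if $\pi$ is a faithful representation of $B$ on $\HH$, then
the pair $(\tilde\pi,1\otimes\lambda)$ on $L^2(G,\HH)$, where
\[
(\tilde\pi(b)\xi)(s)=\pi(\alpha_{s^{-1}}(b))\xi(s),
\]
integrates to a representation with kernel $\ker\Lambda$
\cite[Theorem~7.7.5]{Ped}.

\begin{prop}\label{between}
If $E\ne\{0\}$, then $J_{\alpha,E}\subset\ker\Lambda$.
The extreme cases are $J_{\alpha,B(G)}=\{0\}$ and
$J_{\alpha,B_r(G)}=\ker\Lambda$.
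\end{prop}

\begin{proof}
Let $\rho=\pi\times U$ be a representation of $B\rtimes_\alpha G$ on $\HH$
with $\pi$ faithful.
Fell's unitary $(W\xi)(s)=U_s^*\xi(s)$ on
$L^2(G,\HH)=\HH\otimes L^2(G)$ satisfies
\[
W(\pi(b)\otimes1)W^*=\tilde\pi(b)
\quad\text{and}\quad
W(U_x\otimes\lambda_x)W^*=1\otimes\lambda_x.
\]
Therefore
\begin{equation}\label{fell}
\ker(\rho\star\lambda)=\ker\Lambda.
\end{equation}

Choose a faithful representation $\iota$ of $B\rtimes_\alpha G$ and a
representation $V$ of $C^*(G)$ with kernel $\pann E$, and take
$\rho=\iota\star V$.
It has kernel $J_{\alpha,E}$ by \lemref{rules}(1).
It is faithful on $B$, because $\rho(b)=\iota(b)\otimes1$ and $V$ acts on a
nonzero space.
By \eqref{swap}, \lemref{rules}(1), and \eqref{fell},
\[
J_{\alpha,E}=\ker(Q\star\id)\subset\ker(Q\star\lambda)
=\ker(\rho\star\lambda)=\ker\Lambda.
\]
Finally, $J_{\alpha,B(G)}=\ker\hat\alpha=\{0\}$, and
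$J_{\alpha,B_r(G)}=\ker(\iota\star\lambda)=\ker\Lambda$ by \eqref{fell}
with $\rho=\iota$.
\end{proof}

\begin{cor}\label{large}
If $E$ is a nonzero ideal of $B(G)$, then $E\supset B_r(G)$, and
$C^*_E(G)$ is the $E$-crossed product of the trivial action on $\C$.
\end{cor}

\begin{proof}
For $B=\C$, \lemref{product} gives $J_{\alpha,E}=\pann(B(G)E)=\pann E$.
This is contained in $\ker\lambda$ by \propref{between}, so
$E\supset B_r(G)$ by \eqref{bipolar}.
\end{proof}

\begin{rem}
The proof of \thmref{dual coaction} applies unchanged when
$(B\rtimes_\alpha G,\hat\alpha)$ is replaced by any coaction $(A,\delta)$
of $G$, and so it also yields \cite[Lemma~3.5]{KLQ2}.
The only step that used $B$ and $G$ as generators of $A$ was
\lemref{rules}(2). In general \eqref{identity} gives
\[
(\phi\star\psi)\star\chi
=(\phi\otimes\psi\otimes\chi)\circ(\id\otimes\delta_G)\circ\delta,
\]
and that step follows from the invariance of $\delta_G$ under the flip.
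\end{rem}

\end{document}
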